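# Linear systems with p-adic valuation constraints: a short proof by reduction modulo p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Fehm classified the complexity of linear systems with constraints $v_p(x)\ge c$, $=c$, $\le c$ and $\ne c$, where $p$ and $c$ are written in binary. We give a short proof of their full classification. After homogenisation, one Gaussian elimination turns the constraints $\ge$ and $=$ into a question over $\mathbb F_p$: can some given linear forms be made simultaneously nonzero? Their main algorithm, the special role of $p=2$, and membership in NP all follow from this.

## 1. The theorem

Let $v_p$ be the $p$-adic valuation, with $v_p(0)=\infty$. A *valuation constraint* has the form
$$v_p(\ell(x))\bowtie c,$$
where $\ell$ is an affine form with rational coefficients, $c\in\mathbb Z$, and the *type* $\bowtie$ is one of $\ge,\ =,\ \le,\ \ne$. All numbers, including $p$ and $c$, are written in binary. So $p^c$, and every solution, may be exponentially long.

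A *language* $\Gamma$ is a finite or infinite set of triples $(p,\bowtie,c)$, possibly together with one or both of the order relations $<,\le$ of $\mathbb Q$. An instance of $\mathrm{CSP}(\Gamma)$ is a finite system of linear equations, together with valuation constraints and linear inequalities permitted by $\Gamma$. The question is whether it has a rational solution. Let $T_p$ be the set of types that occur with $p$ in $\Gamma$.

**Theorem 1** (Bodirsky–Fehm [1]). *Suppose that every prime $p$ satisfies one of the following conditions:*

- **(a)** $T_p\subseteq\{\ge\}$;
- **(b)** $p=2$ *and* $T_p\subseteq\{\ge,=\}$;
- **(c)** $T_p\subseteq\{\le,\ne\}$.

*Then $\mathrm{CSP}(\Gamma)$ is in P, by an algorithm that does not depend on $\Gamma$. Otherwise it is NP-complete. If $\Gamma$ involves only one prime $p$ and no order relation, the same holds for solvability over $\mathbb Q_p$.*

This comprises the two algorithms of [1] (Proposition 4.1 and Theorem 4.10) and its three classification theorems (5.9, 5.10 and 6.3). The results over $\mathbb Z_p$ are deduced in Section 5.

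### Previous work

Guépin, Haase and Worrell [7] used automata to prove that the existential linear theory of $\mathbb Q_p$ is in NP. They showed that constraints $v_p(x)=c$ are NP-hard for $p\ge5$, and asked about $p=2,3$. Bodirsky and Fehm answered this by proving Theorem 1. I know of no other proof of that theorem.

More recently, Cornou, Naldi and Vaccon [3] solved linear programs with constraints $v(\ell(x))\ge0$ using the Smith normal form. Putting $v_p(\ell(x))\ge c$ into that form introduces the exponentially long coefficient $p^{-c}$. Fehm and Touchard [5] study decidability and quantifier elimination for related theories.

### What is new

The proof is new. Its main step is to make the system homogeneous and then reduce its *solution space* modulo $p$. The elimination that does this treats $\ge$ and $=$ identically, and it never adds numbers of the form $ap^c$. It replaces the following parts of the original proof.

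| Step | In [1] | Here |
|---|---|---|
| Cases (a), (b) | An echelon form for pivot functions with half-integer tie-breaking; a separate algorithm for $v_p(\sum a_ip^{c_i})$; a solvability criterion, proved necessary by valuation estimates and sufficient by a two-case induction | Lemma 2 |
| Case (c) | An explicit solution with valuation estimates | One generic direction (Lemma 3) |
| Membership in NP | The automata-based theorem of [7] | One paragraph, from the same two lemmas |
| $\mathbb Q$ versus $\mathbb Q_p$ | Weispfenning's quantifier elimination [11] | Density of $\mathbb Q$ |
| Hardness | Primitive positive interpretations of cyclic groups, and definability lemmas | One direct encoding of colouring |

The theorems of [7] and [11] are more general than Theorem 1 requires. We neither use nor reprove them.

Several ingredients are borrowed. Pivoting on an entry of least valuation is standard; see [2]. Shifting valuations by the thresholds $c$, instead of expanding $p^c$, is done in [1]. The reduction of a rescaled linear space is known in tropical geometry as an initial degeneration [9]. Colouring is also the source of hardness in [1], and Section 6 follows the argument given there.

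We use four textbook facts. The last two are needed only in Section 6.

- **(F1)** Gaussian elimination over $\mathbb Q$ takes polynomial time, whichever nonzero pivots are chosen, because every intermediate entry is a quotient of two minors of the input ([4]; [10, Theorem 3.3]).
- **(F2)** Graph $q$-colourability is NP-hard for each fixed $q\ge3$ [6].
- **(F3)** Solvability over $\mathbb Q$ of linear equations with weak and strict linear inequalities is in P [10, §13.4].
- **(F4)** Weak approximation: given $y_\infty\in\mathbb Q^d$, and $y_p\in\mathbb Q^d$ for finitely many primes $p$, there are points of $\mathbb Q^d$ arbitrarily close, simultaneously, to $y_\infty$ in the real metric and to each $y_p$ in the $p$-adic metric [8, Ch. XII, Theorem 1.2].

## 2. Homogenisation

In Sections 2–5 there is one prime $p$ and no order relation. The algorithms take $p$ as part of the input. Write $v=v_p$ and
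$$R=\{t\in\mathbb Q: v(t)\ge0\}.$$
Then $R/p^kR\cong\mathbb Z/p^k\mathbb Z$, and $t\in R$ has valuation $0$ exactly when it is nonzero modulo $p$.

First solve the linear equations. Reject if they are inconsistent, and otherwise substitute a rational parametrisation of their solutions. Only valuation constraints remain.

The truth of $v(t)\bowtie c$ depends only on $t$ modulo $p^{c+1}\mathbb Z_p$, so the solution set in $\mathbb Q_p^d$ is open. Since $\mathbb Q^d$ is dense in $\mathbb Q_p^d$, solvability over $\mathbb Q_p$ and over $\mathbb Q$ are equivalent. We work over $\mathbb Q$.

Next introduce a variable $x_0$, replace the constant term $b$ of each form by $bx_0$, and add the constraint
$$v(x_0)=0.$$
A solution of the old system extends to the new one by $x_0=1$. Conversely, dividing a solution of the new system by $x_0$ changes no valuation. So we may assume that **all forms are linear**, at the cost of one constraint of type $=$.

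## 3. Reduction modulo p

**Lemma 2.** *Given a prime $p$, linear forms $\ell_1,\dots,\ell_n$ over $\mathbb Q$, and integers $c_1,\dots,c_n$, one can compute in polynomial time a matrix $\bar H\in\mathbb F_p^{\,n\times r}$ with the following property. For every $E\subseteq\{1,\dots,n\}$, the system*
$$v(\ell_i(x))=c_i\quad(i\in E),\qquad v(\ell_i(x))\ge c_i\quad(i\notin E)\tag{1}$$
*is solvable if and only if some $z\in\mathbb F_p^{\,r}$ satisfies*
$$(\bar Hz)_i\ne0\quad\text{for all } i\in E.\tag{2}$$

*Proof.* Let $G$ be the matrix with rows $\ell_i$, and let $D=\operatorname{diag}(p^{-c_1},\dots,p^{-c_n})$. System (1) asks for a vector in the column space of $DG$ that lies in $R^n$ and whose coordinates in $E$ are nonzero modulo $p$.

Run Gaussian elimination on the columns of $G$, from left to right. If the current column is zero, delete it. Otherwise call it $g_k=(g_{ik})_i$, and choose a pivot row $i_k$ minimising $v(g_{ik})-c_i$. Subtract multiples of $g_k$ from the later columns to make them zero in row $i_k$.

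This produces columns $g_1,\dots,g_r$. Let the $k$-th column of $H$ be $Dg_k$ divided by its entry in row $i_k$:
$$h_{ik}=p^{\,c_{i_k}-c_i}\,\frac{g_{ik}}{g_{i_kk}}.\tag{3}$$
Then $H$ has the same column space as $DG$. Its entries lie in $R$, by the choice of pivots. Its rows $i_1,\dots,i_r$ form a triangular matrix with ones on the diagonal, which is invertible over $R$. Hence, for $y\in\mathbb Q^r$,
$$Hy\in R^n\iff y\in R^r.$$
So (1) asks for $y\in R^r$ with $(Hy)_i\not\equiv0\pmod p$ for all $i\in E$. This is (2), with $\bar H=H\bmod p$ and $z=y\bmod p$.

The elimination is performed on $G$, so it takes polynomial time by (F1). Neither $D$ nor $H$ is written down. We read off $v(h_{ik})$ from (3). If it is positive or infinite, then $\bar h_{ik}=0$. If it is zero, then $h_{ik}$ is the fraction $g_{ik}/g_{i_kk}$ with all factors $p$ removed, and we reduce this short fraction modulo $p$. ∎

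**Case (a).** The only constraint of type $=$ is $v(x_0)=0$. So the system is solvable exactly when the corresponding row of $\bar H$ is nonzero.

**Case (b).** In $\mathbb F_2$, "$\ne0$" means "$=1$". So (2) is a system of linear equations over $\mathbb F_2$, which we solve in polynomial time.

This completes the proof of the main algorithmic result, Theorem 4.10 of [1].

## 4. The types ≤ and ≠, and membership in NP

Consider a homogenised system with constraints of any types. Let $W$ be the span of the forms in its constraints of types $\ge$ and $=$.

**Lemma 3.** *Deleting all constraints whose form lies outside $W$ does not affect solvability.*

*Proof.* Let $U$ be the common kernel of the forms in $W$. No deleted form vanishes identically on $U$. A rational vector space is not a finite union of proper subspaces, so some $u\in U$ has $\ell(u)\ne0$ for every deleted form $\ell$.

If $x$ satisfies the remaining constraints, then so does $x+p^{-N}u$. For each deleted form, $v(\ell(x+p^{-N}u))\to-\infty$ as $N\to\infty$. The deleted constraints have type $\le$ or $\ne$, so they all hold for large $N$. ∎

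**Case (c).** Here $W$ is spanned by $x_0$. After the deletion, every constraint other than $v(x_0)=0$ reads $v(bx_0)\bowtie c$ for some $b\in\mathbb Q$. We check directly whether $v(b)\bowtie c$.

**Membership in NP.** Apply Lemma 3, and check and remove any constraint whose form is zero. Let $v(\ell(x))\bowtie c$ be a remaining constraint of type $\le$ or $\ne$. By (F1) we can write $\ell=\sum_i\alpha_i\ell_i$, where the $\ell_i$ come from the constraints of types $\ge$ and $=$, with thresholds $c_i$. Every solution satisfies
$$v(\ell(x))\ge m:=\min_i\,\bigl(v(\alpha_i)+c_i\bigr),$$
and the integer $m$ has polynomial bit length. So every solution satisfies one of the constraints
$$v(\ell(x))=e\quad(m\le e\le c),\qquad\text{or}\qquad v(\ell(x))\ge c+1.$$
Guess one of these, check that it implies $v(\ell(x))\bowtie c$ by comparing thresholds, and use it in place of that constraint. After all replacements only the types $\ge$ and $=$ remain. Compute $\bar H$ by Lemma 2, guess $z$, and check (2). All guesses have polynomial length, and some sequence of guesses succeeds exactly when the system is solvable.

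## 5. Hardness

Fix $p$ and $k\ge1$. Given a graph, take a variable $x_a$ for each vertex $a$, and impose
$$0\le v(x_a-x_b)\le k-1\qquad\text{for every edge } ab.\tag{4}$$

*This system is solvable if and only if the graph is $p^k$-colourable.* A proper colouring with colours $0,\dots,p^k-1$ is itself a solution. Conversely, translate a solution on each connected component so that one of its values is $0$. Then all values lie in $R$, and their residues modulo $p^k$ form a proper colouring.

Suppose that $p$ satisfies none of (a), (b), (c). By (F2), it suffices to express (4) in $\Gamma$ for some $k$ with $p^k\ge3$. Each type in $T_p$ can be used with any fixed threshold $e$, because
$$v(t)\bowtie e\iff v(p^{c-e}t)\bowtie c.$$

If $p\ge3$ and $T_p$ contains $=$, take $k=1$. Then (4) is just $v(x_a-x_b)=0$.

Otherwise take $k=2$. Now $T_p$ contains $\le$ or $\ne$. It also contains $\ge$, or else $p=2$ and it contains $=$. Both bounds in (4) can therefore be expressed, using where necessary
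$$v(t)\le1\iff v(t)\ne2\ \text{ and }\ v(t-p^2)\ne2,$$
$$v_2(t)\ge0\iff v_2(1+2t)=0.$$
The first equivalence holds because $v(t-p^2)$ equals $v(t)$ when $v(t)\le1$, and equals $2$ when $v(t)>2$. The second holds because, for $p=2$, the elements of valuation $0$ are exactly those of $1+2R$.

The coefficients used do not depend on the graph. We can thus name each form by a new variable and clear denominators, at constant cost per edge. So hardness also holds in the syntax of [1], where terms are built from $+$ and $1$ alone.

**The $p$-adic integers.** Solvability over $\mathbb Z_p$ is solvability over $\mathbb Q_p$ with the extra constraints $v(x_j)\ge0$. It is therefore always in NP, and it is in P in cases (a) and (b). Colourings give integer solutions of (4), and over $\mathbb Z_p$ the lower bound in (4) is automatic. Hence over $\mathbb Z_p$, constraints $v(x)=0$ give an NP-complete problem for every $p\ge3$. So do constraints $v(x)\le1$, or constraints $v(x)\ne2$, for every $p$.

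## 6. Several primes and the order

Take a general instance, and let $P$ be the set of rational solutions of its linear equations and inequalities. Using (F3), reject if $P$ is empty. For each weak inequality, test whether some point of $P$ satisfies it strictly. If none does, turn it into an equation; this does not change $P$.

Some point of $P$ now satisfies all remaining inequalities strictly. Indeed, take the average of one witness for each remaining weak inequality, or any point of $P$ if no weak inequality remains.

Solve the equations and substitute a parametrisation by $\mathbb Q^d$. What remains is:

- a system of inequalities that holds on a real neighbourhood of some $y_\infty\in\mathbb Q^d$;
- for each prime $p$ in the instance, a system $\Phi_p$ of valuation constraints.

*The instance is solvable if and only if every $\Phi_p$ is solvable.* Necessity is clear. Conversely, if $y_p\in\mathbb Q^d$ solves $\Phi_p$, then so does every point $p$-adically close enough to $y_p$, by Section 2. By (F4), one rational point lies in all these neighbourhoods and in the real neighbourhood of $y_\infty$.

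Sections 2–4 treat each $\Phi_p$ with time bounds that are uniform in $p$. So $\mathrm{CSP}(\Gamma)$ is always in NP, and it is in P if every prime satisfies (a), (b) or (c). Otherwise it is NP-hard by Section 5. The statement over $\mathbb Q_p$ follows from Section 2. This proves Theorem 1. ∎
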